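\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\refname}{References.}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Electron mass anomalous dimension at $O(1/\Nf^3)$ and all higher orders
near two dimensions in quantum electrodynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} The critical exponent of $\bar\psi\psi$ in quantum
electrodynamics is known in arbitrary dimension $d$ through $O(1/\Nf^2)$. We
show that for every $k\geq3$ the coefficient of $1/\Nf^k$ has a pole of order
$2k-4$ at $d=2$, and we compute its two leading Laurent coefficients with all
graphs included. At $O(1/\Nf^3)$ this gives the complete singular part,
$\frac38(d-2)^{-2}+\frac{17}{16}(d-2)^{-1}$. The poles are caused by evanescent
four fermion operators and they sum to a square root. The result explains why
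the $O(1/\Nf^2)$ exponent disagrees with the multiflavour Schwinger model, and
it fixes the large order behaviour of the expansion about four dimensions for
each $k\geq3$.

\newpage
The mass anomalous dimension is one of the basic gauge independent quantities of
QED. In perturbation theory it has been calculated to five loops,
\cite{BCK,LMMS}. Information at every loop order comes from the expansion in
$1/\Nf$, where $\Nf$ is the number of fermions. The leading term was found in
\cite{PP}. Gracey obtained the $O(1/\Nf^2)$ term as a critical exponent in
arbitrary dimension, \cite{G}, using the method of \cite{VPH}. His result was
later extended to QCD, \cite{CDGM}, and to non-singlet bilinears of any rank,
\cite{AG}, but the order in $1/\Nf$ has not been raised. At $O(1/\Nf^3)$ one
meets light-by-light graphs with non-integer indices. To our knowledge, all that
is known of this and the higher coefficients is the first five terms of their
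expansion about $d=4$.

A second place to study them is $d=2$, where QED is the exactly soluble
multiflavour Schwinger model, \cite{Schw}. However, the exponent of \cite{G} does
not tend to the Schwinger value. Evanescent operators are the natural suspects,
since vector exchange near two dimensions generates an infinite tower of them,
\cite{BCPR,VVDK,BG}. Their effect on QED exponents near four dimensions was
analysed in \cite{DS}. It is also known that operator mixing at a special
dimension can produce poles in $1/N$ exponents, \cite{MS}, and that four fermion
couplings in QED obey quadratic flow equations, which have been studied with a
finite set of couplings in three and in $2+\epsilon$ dimensions, \cite{KT,Jan}.
We draw on all of these ideas. The discontinuities found in \cite{DLR} are a
different effect, due to traces of an odd number of $\gamma$-matrices. We set
such traces to zero, as in \cite{G}.

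In this letter we determine the two leading singularities of the exponent at
$d=2$ to all orders in $1/\Nf$. Near that dimension the renormalization group
functions of the evanescent couplings are regular, and every pole arises from
solving for their fixed point. A power counting argument shows that three
$O(1/\Nf)$ calculations then suffice for every order. We first carry these out,
then give the all orders argument, and end with checks and consequences.

We work in Euclidean space with $\tr1=4$ and set
\[
d=2\mu=2+\delta~,\qquad t=\frac{1}{2\Nf}~.
\]
The critical dimension of $\bar\psi\psi$ is $d-1+\gamma$ with
$\gamma=\sum_k\gamma_kt^k$, so the coefficient of $1/\Nf^k$ is
$\gamma_{m,k}=2^{-k}\gamma_k$. The known terms are, \cite{PP,G},
\begin{gather}
\gamma_1=-\frac{4(d-1)\rho}{d}~,\qquad
\rho=\frac{\Gamma(2\mu)}{2\Gamma^3(\mu)\Gamma(2-\mu)}~,\nonumber\\
\gamma_2=-\frac{3\gamma_1^2}{2(d-1)}\left[\mu(\mu-1)\big(\psi'(\mu)-\psi'(1)\big)
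+\frac1\mu+\frac{4\mu}{3}-2\right],\label{known}
\end{gather}
where $\psi'$ is the trigamma function. Since
$\rho=\frac12(1+\delta)+O(\delta^3)$,
\begin{equation}
\gamma_1=-1-\tfrac32\delta+O(\delta^2)~,\qquad
\gamma_2=-\tfrac12-\tfrac54\delta+O(\delta^2)~.\label{near2}
\end{equation}
The Schwinger model with $2\Nf$ two component flavours has $\gamma=-t$ exactly,
\cite{Schw}. The mismatch is the $-\frac12$ in (\ref{near2}).

The Maxwell term is irrelevant at the fixed point and can be dropped. We enlarge
the remaining lagrangian to
\begin{equation}
L=\bar\psi^i(\sla\partial+i\sla A)\psi^i+\frac12\sum_{n~{\rm odd}}G_n
\sum_{|I|=n}(\bar\psi^i\Gamma_I\psi^i)^2~,\label{lag}
\end{equation}
so that QED is the case $G_n=0$. Here $I$ is a set of $n$ distinct directions and
$\Gamma_I$ is the product of the corresponding $\gamma$-matrices, with a phase
chosen so that $\Gamma_I^2=1$. We call $n$ the rank. Sums over $I$ give
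polynomials in $d$, and this defines them for non-integer $d$. Each quartic term
may be regarded as the exchange of a field with vertex $i\Gamma_I$ and propagator
$G_n$. With $\int_k=\int d^dk/(2\pi)^d$, the basic integral is
\[
B(p)=\int_k\frac{1}{k^2(k+p)^2}=\frac{(d-1)\kappa\,p^{\delta-2}}{\delta}~,\qquad
\kappa=\frac{4\Gamma^2(\mu)\Gamma(2-\mu)}{(4\pi)^\mu\Gamma(2\mu)}~,
\]
and a logarithmic integral gives $\int_kk^{-d}=\kappa\rho\ln(\Lambda/p)$.

At $\Nf=\infty$ only chains of fermion bubbles survive, and different ranks do
not mix. Choose one axis along the momentum $p$, and label a component by
$\parallel$ or $\perp$ according to whether $I$ contains that axis. Then
$\sla p\Gamma_I\sla p=\pm p^2\Gamma_I$ respectively, while
$\gamma_\alpha\Gamma_I\gamma_\alpha=(2n-d)\Gamma_I$. Using
\[
\int_k\frac{k_\alpha(k+p)_\beta}{k^2(k+p)^2}
=-\frac{B(p)}{4(d-1)}\left[p^2\eta_{\alpha\beta}+(d-2)p_\alpha p_\beta\right]
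\]
we find that the bubble
$\Nf\int_k\tr[\Gamma_I\sla k\Gamma_I(\sla k+\sla p)]/(k^2(k+p)^2)$ equals
\[
\Pi_\parallel=-\frac{\kappa p^\delta}{t}\,\frac{n-1}{\delta}~,\qquad
\Pi_\perp=-\frac{\kappa p^\delta}{t}\,\frac{n+1-d}{\delta}~.
\]
We write each dressed propagator as
$D=(G_n^{-1}+\Pi)^{-1}=t\,w\,p^{-\delta}/\kappa$. The Landau gauge photon has
$n=1$, $w_\perp=1$ and $w_\parallel=0$. For $n\geq3$ we define the running
coupling $u_n$ as the value of $w_\parallel$ at $p=M$. Thus
$1/u_n=t/(\kappa G_nM^\delta)-(n-1)/\delta$ and $w_\perp=u_n/(1+u_n)$, and
\begin{equation}
\beta_n=M\frac{du_n}{dM}=\delta u_n+(n-1)u_n^2\qquad\mbox{at }t=0~.\label{beta0}
\end{equation}

The first $O(t)$ calculation is the anomalous dimension $\gamma^{(m)}$ of a
non-singlet bilinear $\bar\psi X\psi$, where $X$ has rank $m$. The mass operator
is the case $m=0$. Let $\hat k=\sla k/k$. The exchange of a rank $n$ field
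multiplies the vertex by $1+\rho tV_m\ln(\Lambda/p)$, where $V_mX$ is the angular
average of $\sum_Iw_I\Gamma_I\hat kX\hat k\Gamma_I$. By the Ward identity the
self energy is given by the case $m=1$, so
\begin{equation}
\gamma^{(m)}=-\rho t\,(V_m-V_1)~.\label{gm}
\end{equation}
The matrix $\Gamma_I\hat k$ has even rank $r=n-1$ for the $\binom{d-1}{n-1}$
parallel components and $r=n+1$ for the $\binom{d-1}{n}$ others. Conjugating $X$
by a basis matrix of even rank $r$ gives a sign. The sum of these signs over all
$\binom dr$ such matrices is the coefficient $K_r(m)$ of $z^r$ in
$(1-z)^m(1+z)^{d-m}$. Therefore
\begin{equation}
V_m=\frac1d\left[(d-n+1)K_{n-1}(m)\,w_\parallel+(n+1)K_{n+1}(m)\,w_\perp\right].
\label{V}
\end{equation}
For the photon this gives the known result
\begin{equation}
\gamma_1^{(m)}=\frac{4\rho\,(m-1)(d-1-m)}{d}~,\label{g1m}
\end{equation}
which contains $\gamma_1$. We also need the extra contribution $\gamma_n^*$ to
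the mass exponent when one coupling sits at the non-trivial zero of
(\ref{beta0}). There $w_\parallel=-\delta/(n-1)$ and $w_\perp=-\delta/(n+1-d)$.
As $K_r(0)-K_r(1)=2\binom{d-1}{r-1}$, we have
\[
\gamma_n^*=\frac{2\rho t\delta}{d}\left[\binom{d-1}{n-1}
+\frac{n+1}{n+1-d}\binom{d-1}{n}\right]
=\frac{2\rho t\delta}{d(n+1-d)}\binom dn~,
\]
and in particular
\begin{equation}
\gamma_3^*=\frac{t\delta^2}{12}\left(1+\frac52\delta+O(\delta^2)\right),\qquad
\gamma_5^*=\frac{t\delta^2}{240}\big(1+O(\delta)\big)~.\label{star}
\end{equation}

The second calculation is the four fermion vertex generated by the box and
crossed box graphs. Let $E_n=\sum_{|I|=n}\Gamma_I\otimes\Gamma_I$. For each
unordered pair of exchanged components, with matrices $\Gamma_a,\Gamma_b$ and
propagators $D_a,D_b$, the ultraviolet part of these graphs adds
\begin{equation}
-\int_k\frac{D_aD_b}{k^2}\;Y\otimes Y~,\qquad
Y=\Gamma_b\hat k\Gamma_a-\Gamma_a\hat k\Gamma_b~,\label{box}
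\end{equation}
to $\sum_nG_nE_n$. Let $\Gamma_a=\gamma_i$ be a photon vertex, with $i$
orthogonal to $k$, and let $\Gamma_b=\Gamma_I$ have rank $n$. If exactly one of
the directions $i$ and $k$ belongs to $I$ then $Y=0$. Otherwise
$Y=2\Gamma_I\hat k\gamma_i$, which has rank $n\pm2$. So these boxes never return
$E_n$ itself.

When the rank is raised, $Y\otimes Y=-4\Gamma_J\otimes\Gamma_J$ with
$J=I\cup\{i,k\}$. Each $J$ containing the direction of $k$ arises $n+1$ times,
or only once if both lines are photons. The angular average of the sum over these
$J$ is $(n+2)E_{n+2}/d$. Hence two photons add $(12\rho/d)\,t\ln(\Lambda/M)$ to
$u_3$, while a photon and a rank three vertex add
$(80\rho/d)\,tu_3\ln(\Lambda/M)$ to $u_5$. At $\delta=0$ the contributions are
\begin{equation}
-3t~~\mbox{to}~~\beta_3~,\qquad -20\,tu_3~~\mbox{to}~~\beta_5~.\label{sources}
\end{equation}

The third calculation is the anomalous dimension $\gamma_S$ of the flavour
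singlet bilinear of rank three in QED. Besides (\ref{g1m}) it has graphs in which
the operator lies on a closed loop, joined to the open line by two photons.
Insert $X=\gamma_1\gamma_2\gamma_3$ at zero momentum. By covariance we may take
the photon momentum $k$ along the third axis and the photon indices to be $1$ and
$2$. If $q_o$ is the part of the loop momentum orthogonal to these three axes,
\[
\int_q\frac{\tr[\gamma_1\sla qX\sla q\gamma_2(\sla q+\sla k)]}{q^4(q+k)^2}
=-4\int_q\frac{q^2(q_3+k)-2kq_o^2}{q^4(q+k)^2}=-2(4-d)\,kB(k)~,
\]
since integration by parts in $q_o$ gives
$\int_qq_o^2/(q^4(q+k)^2)=\frac14(d-3)B(k)$. With both orientations of the loop,
the $12$ component of the photon kernel changes by $-2i(4-d)kB(k)/t$, and the
$21$ component by the opposite amount. Attaching the photons to the open line
multiplies the former by $-2iD^2X/k$, and the angular average supplies a factor
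$3/d$. These graphs therefore add $12\rho t(4-d)(d-1)/(d\delta)$ to the anomalous
dimension, and altogether
\begin{equation}
\gamma_S=\frac{4\rho t\,(4-d)(d+1)}{d\,\delta}~.\label{gS}
\end{equation}
This exponent is not new, \cite{G5}, and (\ref{gS}) agrees with equation (1.8) of
\cite{DLR}.

We now turn to all orders. Expand the Green's functions of (\ref{lag}) in $t$ and
the couplings, omitting one loop bubbles from photon lines. We regularize by
multiplying the photon propagator by $(M^2/p^2)^\Delta$, which preserves gauge
invariance. At $\delta=\Delta=0$ a one particle irreducible graph with $F$
external fermions and $P$ external photons has degree of divergence $2-F/2-P$.
A photon mass term is forbidden, so the only counterterms are the covariant
kinetic term and four fermion terms. Those in (\ref{lag}) are complete, because
flavour and spinor indices follow the same lines and each open line carries an
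odd number of $\gamma$-matrices. The theory is thus multiplicatively
renormalizable, $t$ does not run and $\bar\psi\psi$ does not mix. The coupling
$G_1$ is redundant, since it is removed by shifting $A_\mu$ by a multiple of the
current, and we discard it. Three properties follow.

First, subtract at non-exceptional momenta of size $M$. The renormalized
integrals then converge in the ultraviolet and infrared at $\Delta=0$ for all
small $\delta$. Moreover $1/\kappa$ is regular at $\delta=0$ and the
$\gamma$-algebra produces only polynomials in $d$. So the $\beta_n$ and $\gamma$
are power series in $t,u_3,u_5,\ldots$ whose coefficients are {\em analytic at}
$\delta=0$. We parametrize the couplings so that (\ref{beta0}) holds.

Second, when the bare $G_n$ vanish the theory has no scale. The renormalized
$u_n$ are then independent of $M$ and are $O(t)$. Hence QED is the zero of the
$\beta$-functions with $u_n=O(t)$. This zero is unique as a series in $t$,
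because the Jacobian at the origin is $\delta$ times the identity. Each order in
$t$ involves only finitely many graphs and ranks.

Third, $\Gamma_I$ vanishes in two dimensions for $n\geq3$. We use the standard
reduction property of evanescent operators, \cite{BCPR,VVDK,BG}. It states that
at $\delta=0$ the insertion of a renormalized evanescent operator, in a Green's
function of non-evanescent fields and operators, equals a combination with finite
coefficients of the non-evanescent operators allowed as counterterms. Here these
only rescale $\psi$ and $\bar\psi\psi$ and shift $G_1$. So at $\delta=0$ the two
point function of $\bar\psi\psi$ is that of the Schwinger model times a constant
$1+O(t)$, which depends on the $u_n$. We absorb this constant into the
normalization of the operator, which cannot alter an exponent at a fixed point.
Then $\gamma=-t$ at $\delta=0$, {\em identically in the} $u_n$.

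To solve for the fixed point, give $\delta$ weight one and $t$ weight two. Let
$O_w$ denote a series in $t$ whose terms $t^k\delta^j$ all have $2k+j\geq w$,
where $j$ may be negative. Write $u=u_3$ and $v=u_5$. We claim that
\begin{equation}
u=O_1~,\qquad v=O_2~,\qquad u_n=O_3\quad(n\geq7)~.\label{weights}
\end{equation}
Every term of $\beta_n$ which is not in (\ref{beta0}) has a factor of $t$. With
the assignments (\ref{weights}), the only such monomials of weight less than four
are $t$, $\delta t$ and $tu$. They come from the $O(t)$ four point graphs. Apart
from the boxes, these graphs have a single vertex on one of the two open lines
and so cannot raise the rank. From (\ref{sources}) we therefore have
\begin{align}
\beta_3&=\delta u+2u^2-3t+a\,\delta t+b\,tu+O_4~,\nonumber\\
\beta_5&=\delta v-20\,tu+O_4~,\label{betas}\\
\beta_n&=\delta u_n+O_4\qquad(n\geq7)~,\nonumber
\end{align}
with constants $a$ and $b$. The iteration $u_n\to u_n-\beta_n/\delta$, started
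from zero, constructs the fixed point order by order in $t$. By (\ref{betas}) it
preserves (\ref{weights}), which proves the claim.

The constants $a$ and $b$ depend on the scheme, but only one combination is
needed. Using $\beta_3=0$ we find
\begin{equation}
\left(\frac{\partial\beta_3}{\partial u}\right)^2=(\delta+4u+bt)^2+O_4
=\delta^2+24t+(2b-8a)\,\delta t+O_4~.\label{disc}
\end{equation}
At $O(t)$, $\partial\beta_3/\partial u-\delta$ is the diagonal element for $E_3$
of the anomalous dimension matrix of four fermion operators in QED. A change of
scheme respecting (\ref{beta0}) conjugates this matrix by a diagonal one, so the
element is unambiguous. The boxes change the rank and do not contribute to it.
What remains is the renormalization of each bilinear separately, which gives
$2\gamma_S$. By (\ref{gS}) the $O(t)$ term of (\ref{disc}) is then
$4\delta\gamma_S=t\,[24+8\delta+O(\delta^2)]$. This confirms the coefficient
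$24$ independently and gives $2b-8a=8$. The solution of (\ref{betas}) is thus
\begin{equation}
u=\frac{\Omega-\delta-bt}{4}+O_3~,\qquad
v=\frac{5t(\Omega-\delta)}{\delta}+O_3~,\qquad
\Omega=\sqrt{\delta^2+24t+8\delta t}~,\label{sol}
\end{equation}
on the branch $\Omega=\delta+O(t)$.

It remains to evaluate $\gamma$. It vanishes at $t=0$, so the first and third
properties imply
\[
\gamma=\gamma_1t+\delta t\left[f_1u+f_2u^2+hv+et+O_3\right]
\]
with coefficients analytic at $\delta=0$. At $O(t)$ this must reproduce
(\ref{star}) when $u=-\delta/2$ or $v=-\delta/4$, the other couplings being zero.
Hence
\[
f_1-\tfrac12\delta f_2=-\tfrac16\left(1+\tfrac52\delta\right)+O(\delta^2)~,\qquad
h=-\tfrac1{60}+O(\delta)~.
\]
At the QED fixed point $2u^2=3t-\delta u+O_3$, so the first of these
combinations is exactly the one that multiplies $u$. All the undetermined pieces
collect into a multiple of $\delta t^2$. Substituting (\ref{sol}) we arrive at
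\begin{equation}
\gamma=\gamma_1t-\frac{t}{24}\left(\delta+\frac52\delta^2+2t\right)(\Omega-\delta)
+c\,\delta t^2+O_6~.\label{main}
\end{equation}
The $t^2$ coefficient of (\ref{main}) is
$-\frac12+(c-\frac{17}{12})\delta+O(\delta^2)$, and comparison with (\ref{near2})
fixes $c=\frac16$. This is our only use of $\gamma_2$ as input, and it has no
effect on the higher orders.

In terms of the Catalan numbers $C_j=\frac1{j+1}\binom{2j}{j}$,
\[
\Omega-\delta=12\sum_{j\geq0}(-6)^jC_j\,
\frac{t^{j+1}(1+\delta/3)^{j+1}}{\delta^{2j+1}}~.
\]
The remainder $O_6$ contributes $O(\delta^{6-2k})$ to $\gamma_k$. Using
$C_{j-1}/C_j=(j+1)/(4j-2)$ we obtain our main result: for every $k\geq3$,
\begin{equation}
\boxed{~\gamma_k=-\frac{(-6)^{k-2}C_{k-2}}{2\,\delta^{2k-4}}\left[1+\left(\frac52
+\frac{(k-1)(4k-11)}{6(2k-5)}\right)\delta+O(\delta^2)\right]~}\label{gk}
\end{equation}
For example $\gamma_4=-36/\delta^4-120/\delta^3+O(\delta^{-2})$. For $k=3$ the
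two terms are the whole singular part, and in the notation of \cite{G}
\begin{equation}
\gamma_{m,3}=\frac{3}{32(\mu-1)^2}+\frac{17}{32(\mu-1)}+O(1)~.\label{g3}
\end{equation}
No class of graphs has been omitted. The double pole comes from the term $2u^2$
in $\beta_3$, which contains a closed fermion loop, and so it is a light-by-light
effect.

The method can be tested against existing $O(1/\Nf^2)$ calculations. The first
check is that (\ref{main}) predicts $\gamma_2=-\frac12$ at $d=2$ with no free
parameter, in agreement with (\ref{near2}).

The second check uses bilinears of rank $m\geq3$. These are themselves
evanescent, so their exponents lack the overall factor of $\delta$ and should be
singular already at $O(t^2)$. At $d=2$ one has
$K_4(m)=\frac23m(m-1)^2(m-2)$, and (\ref{gm}) and (\ref{V}) give
$\gamma^{(m)}=\gamma_1^{(m)}t-K_4(m)\,tu+O_4$. Thus for all $k\geq2$
\begin{equation}
\gamma_k^{(m)}=-2m(m-1)^2(m-2)\,\frac{(-6)^{k-2}C_{k-2}}{\delta^{2k-3}}
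\big[1+O(\delta)\big]~.\label{gkm}
\end{equation}
For $k=2$ this says that the coefficient of $1/\Nf^2$ behaves as
$-m(m-1)^2(m-2)/[4(\mu-1)]$. The abelian part of equation (9) of \cite{AG} has
precisely this pole for every $m$.

A third check comes from the gauge group $U(N_c)$ with fundamental quarks. Here
we assume a gauge invariant regularization, as discussed in \cite{CDGM}, and keep
only the leading poles. Normalize the $N_c^2$ generators by
$\tr T^aT^b=\delta^{ab}$. Each rank now has a colour singlet and an adjoint
coupling, both obeying (\ref{beta0}), and both rank one couplings are redundant.
The rank three part of (\ref{box}) carries the factor
\[
\tfrac14\{T^a,T^b\}\otimes\{T^a,T^b\}=\tfrac12(1\otimes1+N_c\,T^a\otimes T^a)~.
\]
So the source $-3t$ is multiplied by $N_c$ for the singlet and by $N_c/2$ for the
adjoint. Each generator enters $\gamma$ with weight $1/N_c$, and the leading pole
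of (\ref{gk}) is multiplied by $N_c^{k-2}[1+2^{1-k}(N_c^2-1)]$. The two
dimensional value of $1+\gamma$ is now $(1-t^2)/(1+N_ct)$, \cite{Schw}, so for
$k=2$ we predict
\[
\gamma_2\to(N_c^2-1)-\tfrac14(N_c^2+1)=\tfrac14(3N_c^2-5)~.
\]
The exponent $\gamma_{m,2}$ of \cite{CDGM,AG} tends to
$(5C_FC_A-4C_F^2)/(32T_F^2)$ as $\mu\to1$. For $U(N_c)$ one has $C_F/T_F=N_c$
and $C_FC_A/T_F^2=2(N_c^2-1)$, and the two results agree.

We can now explain the mismatch with the Schwinger model. In the limit
$\delta\to0$ with $x=t/\delta^2$ fixed, the leading terms of (\ref{main}) sum to
\begin{equation}
\gamma-\gamma_1t=-\,\frac{t^2}{1+\sqrt{1+24x}}~.\label{scal}
\end{equation}
Expanding in $1/\Nf$ first corresponds to $x\to0$ and gives the coefficient
$-\frac12$ of \cite{G}. In the opposite limit $x\to\infty$ the coefficient of
$t^2$ tends to zero, which is the Schwinger value. The expansion of (\ref{scal})
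in $1/\Nf$ converges for $\Nf>12/\delta^2$ and diverges for $\Nf<12/\delta^2$.
Its branch point lies at negative $\Nf$, so the fixed point remains real
throughout the crossover.

The poles also control the expansion in $\epsilon=2-\mu$, whose coefficients are
the scheme independent content of four dimensional perturbation theory. To see
this we must locate the singularities of $\gamma_k$ in the disc $|d-4|\leq2$. At
non-exceptional momenta they can occur only where the degree of divergence of a
subgraph, $d-\frac12F(d-1)-P$, passes through a non-negative integer. For $F=2$
this degree is independent of $d$, and for $F\geq4$ its real part is negative
when ${\rm Re}\,d>2$. For $F=0$, Furry's theorem and Lorentz invariance leave
only even $d$. At $d=4$ and $d=6$ the exponent is regular, because it is given
there by the $\epsilon$-expansion of a renormalizable theory, namely QED or its
six dimensional higher derivative version, \cite{six}. The only singularity in
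the closed disc is therefore the pole at $\epsilon=1$. It follows from (\ref{g3})
that the coefficient of $\epsilon^L$ in $\gamma_{m,3}$ is
\begin{equation}
\frac{3L+20}{32}+O(r^{-L})
\end{equation}
for some $r>1$. More generally, (\ref{gk}) shows that for $k\geq3$ the
coefficient of $\epsilon^L$ in $\gamma_{m,k}$ is asymptotic to
\begin{equation}
-\frac18\left(-\frac34\right)^{k-2}C_{k-2}\,\frac{L^{2k-5}}{(2k-5)!}~.
\end{equation}
The radius of convergence in $\epsilon$ is $\frac52$ for the two known terms
(\ref{known}), and it drops to $1$ at every higher order in $1/\Nf$.

Finally, we note the limits of these results. They are exact statements about the
coefficients of the $1/\Nf$ series near $d=2$. We have not found the regular part
of $\gamma_{m,3}$, and so we obtain no new value in three dimensions. Even its
constant term at $d=2$ would require the weight four terms of (\ref{betas}),
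which include three photon exchange. Any future calculation of $\gamma_{m,3}$ in
arbitrary dimensions must reproduce (\ref{g3}), which tests its light-by-light
graphs independently of the five loop results.

\end{document}
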